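\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\HT}{\mathcal{HT}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Dehn twists and the Hatcher-Thurston complex]
{Dehn twists and automorphisms of the Hatcher-Thurston complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a compact connected orientable surface of genus at least one.
Irmak and Korkmaz showed that the automorphism group of the
Hatcher-Thurston complex of $S$ is the extended mapping class group modulo
its center. We give a short proof, in which one check on the standard Dehn
twist generators replaces the connectivity arguments.
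\end{abstract}

\maketitle
\setcounter{secnumdepth}{1}

\section{Introduction}

Throughout, $S$ is a compact connected orientable surface with genus
$g\geq 1$ and $r\geq 0$ boundary components. We write $\Mod_S^*$ for its
extended mapping class group, whose elements are the isotopy classes of
arbitrary self-homeomorphisms of $S$. Beginning with Ivanov's theorem on the
complex of curves~\cite{Iv}, this group has been recovered from the
symmetries of many complexes. Margalit~\cite{M} treated the pants complex, and
Schmutz Schaller~\cite{Sc} treated the graph $\G(S)$ of nonseparating curves
in which adjacent curves cross once.

Hatcher and Thurston~\cite{HT} introduced the complex $\HT(S)$ of cut systems
in order to present the mapping class group. Irmak and Korkmaz~\cite{IK}
proved that $\Aut\HT(S)$ is naturally isomorphic to $\Aut\G(S)$, and hence to
$\Mod_S^*$ modulo its center. This note gives a simpler proof of their
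theorem, for all $g\geq1$ and $r\geq0$.

An oriented edge of $\HT(S)$ removes one curve from a cut system. We call that
curve the label of the edge. The difficulty is to show that an automorphism
takes edges with equal labels to edges with equal labels. In~\cite{IK} this is
done in three stages. Surgery on arcs shows that the graph of curves dual to a
given curve is connected. Chains of triangles in this graph compare the edges
at one vertex. Different vertices are then compared by alternating such chains
with rectangles along a path, which is supplied by the connectivity of the
Hatcher-Thurston complex of a cut surface~\cite{HT,W}. The later work of
Hern\'andez Hern\'andez~\cite{He} on alternating maps rests on the same two
connectivity results, and Somvanshi~\cite{So} carries the argument
of~\cite{IK} over to surfaces of infinite type. See also~\cite{Ir} for
rectangle preserving maps.

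Our proof uses neither connectivity result, and involves no surgery and no
induction. The edges with label $c$ form one orbit of the mapping class group
of the surface cut along $c$. For a suitable edge, each standard generator of
this group twists about a curve that crosses the curves of the edge at most
once in total. Such a twist fixes the edge, or moves it across one triangle or
one rectangle, and this is all that has to be checked.

The encoding of curves by edges, the behavior of labels on triangles and
rectangles, and the reduction to Schmutz Schaller's theorem are taken
from~\cite{IK}; a similar encoding appears in~\cite{M}. The idea of testing
generators at one base point is Putman's~\cite{P}, who used it to show, among
other things, that the graph of cut systems is connected. Our contribution is
to apply it to the edges with a given label, where it replaces all three
stages at once.

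Section~\ref{sec:complexes} contains the definitions and the two theorems that
we quote: that of Schmutz Schaller, and the classical generation of the mapping
class group by twists. In Section~\ref{sec:action} we let $\Aut\HT(S)$ act on
$\G(S)$. The main theorem is stated and proved in Section~\ref{sec:main}.

\section{Complexes and curves on the surface}
\label{sec:complexes}

Capital letters stand for simple closed curves, and lowercase letters for
their isotopy classes. Classes $a$ and $b$ are \textit{dual} if their
geometric intersection number $i(a,b)$ is one. In that case the Dehn twist
$t_a$ takes $b$ to a class dual to $b$, because $i(t_a(b),b)=i(a,b)^2$
\cite[Proposition 3.2]{FM}.

\subsection{The complex of cut systems}
A \textit{cut system} $\langle c_1,\ldots,c_g\rangle$ is an unordered set of
classes of $g$ disjoint curves whose union does not separate $S$. These are
the vertices of $\HT(S)$. Two of them are joined by an edge when one arises
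from the other by replacing a single class with a dual class. The $2$-cells
are attached along the following cycles of cut systems, where the classes
common to the whole cycle are not written.
\begin{itemize}
\item \textit{Triangles}: $\langle a\rangle,\langle a'\rangle,
\langle a''\rangle$, with $a,a',a''$ pairwise dual.
\item \textit{Rectangles}: $\langle a,b\rangle,\langle a',b\rangle,
\langle a',b'\rangle,\langle a,b'\rangle$, with $a$ dual to $a'$, with $b$
dual to $b'$, and with $A\cup A'$ disjoint from $B\cup B'$.
\item \textit{Pentagons}: the five vertices $\langle a_j,a_{j+2}\rangle$,
$j\in\mathbb{Z}/5$, with $a_j$ dual to $a_{j+1}$ and disjoint from $a_{j+2}$.
\end{itemize}
An automorphism of $\HT(S)$ is a permutation of the vertices that preserves
the edges and the $2$-cells. In particular it preserves triangles and
rectangles. Every element of $\Mod_S^*$ acts as an automorphism.

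The \textit{label} $\lambda(e)$ of an oriented edge $e=(v,w)$ is the unique
element of $v-w$. Two identities can be read off from the list above:
\begin{align}
\lambda(v,w)&=\lambda(v,w')
 &&\text{if $v,w,w'$ is a triangle,}\label{eq:tri}\\
\lambda(v,w)&=\lambda(v',w')
 &&\text{if $v,w,w',v'$, in cyclic order, is a rectangle.}\label{eq:rec}
\end{align}

If $v$ is a cut system and $c\in v$, then some edge starting at $v$ has label
$c$. Indeed, $C$ is nonseparating in the complement of the other curves of
$v$, so it has a dual curve there. Also, if $c$ and $d$ are dual, then some
edge has $\lambda(v,w)=c$ and $\lambda(w,v)=d$. To find one, add to each of
$c$ and $d$ a cut system of the complement of a regular neighborhood of
$C\cup D$. In particular, every nonseparating class is a label.

\subsection{The graph $\G(S)$}
This graph has a vertex for each class of nonseparating curves and an edge for
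each dual pair.

\begin{theorem}[\cite{Sc}]
\label{thm:sc}
The natural homomorphism $\Mod_S^*\to\Aut\G(S)$ is onto, and its kernel is the
center of $\Mod_S^*$. The center has order two when $(g,r)$ is $(1,0)$,
$(1,1)$, $(1,2)$ or $(2,0)$, and is trivial otherwise.
\end{theorem}

The closed torus is not treated in~\cite{Sc}. There $\G(S)$ is the Farey
graph, and the homomorphism is the familiar map
$\mathrm{GL}_2(\mathbb{Z})\to\mathrm{PGL}_2(\mathbb{Z})$.

\subsection{Twist generators}
Assume that $g\geq2$, and put $n=r+2$. We describe a surface $R$ of genus
$g-1$ with $n$ boundary components, together with the usual curves on it (see
Figure~\ref{fig}).

Take a disk with $g-1$ holes $H_2,\ldots,H_g$ in a row from left to right.
Draw the following pairwise disjoint arcs in it:
\begin{itemize}
\item a horizontal arc $B_i$ from $H_i$ to $H_{i+1}$, for $2\leq i<g$;
\item a vertical arc $C_i$ from $H_i$ down to the outer boundary, for
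$2\leq i\leq g$;
\item further vertical arcs from $H_2$ down to the outer boundary, so that
$A_1,\ldots,A_n,C_2$ occur in this order from left to right.
\end{itemize}
Double the holed disk along its boundary. The arcs double to disjoint closed
curves, for which we keep the same names. In the top sheet, let $L_i$ be a
curve running closely around $H_i$. Still in the top sheet, and away from
$L_2$, remove a small open disk from each of the $n$ strips between
consecutive members of $A_1,\ldots,A_n,C_2$. The result is $R$. Number its
boundary circles $\partial_1,\ldots,\partial_n$ from left to right, and let
$E_j$ be a curve running closely around $\partial_j$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.92,font=\small]
\draw[thick,rounded corners=8pt] (0,0) rectangle (12,4.2);
\draw[thick,fill=gray!25,rounded corners=5pt] (1,2.4) rectangle (5.4,3.1);
\draw[rounded corners=9pt] (.7,2.1) rectangle (5.7,3.4);
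\foreach \x in {7.7,10.3}{
  \draw[thick,fill=gray!25] (\x,2.75) circle (.35);
  \draw (\x,2.75) circle (.65);}
\foreach \x/\lab in {1.4/A_1,2.6/A_2,3.8/A_3,5/C_2,7.7/C_3,10.3/C_4}{
  \draw (\x,2.4)--(\x,0) node[below]{$\lab$};}
\foreach \x/\j in {2/1,3.2/2,4.4/3}{
  \draw[thick,fill=gray!70] (\x,1.1) circle (.18);
  \node at (\x,.6) {$\partial_{\j}$};}
\draw[ultra thick] (2.18,1.1)--(3.02,1.1);
\node at (2.36,1.42) {$D$};
\draw (5.4,2.75)--(7.35,2.75);
\draw (8.05,2.75)--(9.95,2.75);
\node at (6.4,3) {$B_2$};   \node at (9,3) {$B_3$};
\node at (3.2,2.75) {$H_2$}; \node at (7.7,2.75) {$H_3$};
\node at (10.3,2.75) {$H_4$};
\node at (3.2,3.7) {$L_2$};  \node at (7.7,3.7) {$L_3$};
\node at (10.3,3.7) {$L_4$};
\end{tikzpicture}
\caption{The top sheet of $R$ for $g=4$ and $r=1$. The curves $E_j$ are not
drawn. The arc $D$ is used in Section~\ref{sec:action}.}
\label{fig}
\end{figure}

Let $\Mod(R,\partial R)$ be the group of orientation preserving homeomorphisms
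of $R$ that fix $\partial R$ pointwise, up to isotopy relative to
$\partial R$.

\begin{theorem}
\label{thm:gen}
The Dehn twists about the curves $A_j$, $B_i$, $C_i$, $L_i$ and $E_j$ generate
$\Mod(R,\partial R)$.
\end{theorem}

This is the theorem of Lickorish and Humphries~\cite{Li,Hu} for surfaces with
boundary. It follows from the case of one boundary component by the Birman
exact sequence; see \cite[Proposition 2.10(i)]{LP}. It is also given by
\cite[Theorem 1 and Proposition 1]{G}, whose generating set $\mathcal{H}$ is
contained in our list. There the curves $L_i$ are called
$\beta,\beta_1,\ldots$, the curves $B_i$ are $\alpha_2,\gamma_{2,4},\ldots$,
the curves $C_2,C_3$ are $\alpha_1,\gamma_{1,2}$, and the remaining members of
$\mathcal{H}$ are $A_2,\ldots,A_n$ and boundary curves.

\section{The action of $\Aut\HT(S)$ on $\G(S)$}
\label{sec:action}

Until Proposition~\ref{prop:label} we assume that $g\geq2$. Let $D$ be the
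straight arc from $\partial_1$ to $\partial_2$ in Figure~\ref{fig}. Glue
$\partial_1$ to $\partial_2$, matching the ends of $D$, so as to get an
orientable surface. It has genus $g$ and $r$ boundary components, and we
identify it with $S$. The glued circles become a curve $C$, and $D$ becomes a
closed curve dual to $C$. Our base edge is
\[
e_0=(v,w),\qquad v=\langle c,c_2,\ldots,c_g\rangle,\qquad
w=\langle d,c_2,\ldots,c_g\rangle .
\]
Its label is $c$. Let $\Gamma$ be the image of $\Mod(R,\partial R)$ in
$\Mod_S^*$.

\begin{lemma}
\label{lem:orbit}
Every oriented edge with label $c$ is $h(e_0)$ for some $h\in\Gamma$.
\end{lemma}

\begin{proof}
This is the usual change of coordinates. Represent the edge by curves
$C,D',C_2',\ldots,C_g'$ that are disjoint except for one crossing of $C$ and
$D'$, placed at the point $C\cap D$. In $R$, the arcs $D$ and $D'$ have the
same ends, which lie on two different boundary circles. So cutting $R$ along
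$D,C_2,\ldots,C_g$, or along $D',C_2',\ldots,C_g'$, gives in both cases a
sphere with $2g-1+r$ holes. Choose an orientation preserving homeomorphism
between the boundaries of these two surfaces that is the identity on the parts
coming from $\partial R$ and takes the two sides of $D$ and $C_i$ to those of
$D'$ and $C_i'$, compatibly with regluing. By the classification of surfaces
it extends over the interiors. Regluing gives $h$.
\end{proof}

\begin{lemma}
\label{lem:key}
We have $\lambda(fh(e_0))=\lambda(f(e_0))$ for all $f\in\Aut\HT(S)$ and all
$h\in\Gamma$.
\end{lemma}

\begin{proof}
Let $K$ be the set of those $h\in\Gamma$ for which the identity holds for
every $f$. It is a subgroup: if $h,k\in K$, then using the automorphisms $fh$
and $fh^{-1}$ in place of $f$ we get
\[
\lambda(fhk(e_0))=\lambda(fh(e_0))=\lambda(f(e_0)),\qquad
\lambda(fh^{-1}(e_0))=\lambda(fh^{-1}h(e_0))=\lambda(f(e_0)).
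\]
So it suffices to show that $K$ contains the twist $t=t_x$ about each curve
$X$ of Theorem~\ref{thm:gen}. Push $X$ off itself if it is one of the $C_i$.
Then $X$ meets $C\cup D\cup C_2\cup\cdots\cup C_g$ in at most one point, as
follows.

Case i: $X$ is $A_2$, $E_1$ or $E_2$, and the point lies on $D$. Then
$t(v)=v$ and $t(w)=\langle t(d),c_2,\ldots,c_g\rangle$. The class $t(d)$ is
dual to $d$, and also to $t(c)=c$. Thus $v,w,t(w)$ is a triangle. Applying
\eqref{eq:tri} to its image under $f$ gives
$\lambda(f(e_0))=\lambda(ft(e_0))$.

Case ii: $X=L_i$, and the point lies on $C_i$. Then $t$ changes $v$ and $w$
only by replacing $c_i$ with the dual class $t(c_i)$, and both $C_i$ and
$t(C_i)$ miss $C\cup D$. Thus $v,w,t(w),t(v)$ is a rectangle. Applying
\eqref{eq:rec} to its image under $f$ gives
$\lambda(f(e_0))=\lambda(ft(e_0))$.

Case iii: $X$ is any other curve of the list. Then there is no intersection
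point, and $t(e_0)=e_0$.
\end{proof}

We now allow any $g\geq1$.

\begin{proposition}
\label{prop:label}
For each $f\in\Aut\HT(S)$ there is a unique map $\tilde f$ from the vertex set
of $\G(S)$ to itself such that
\begin{equation}
\label{eq:def}
\tilde f(\lambda(e))=\lambda(f(e))\qquad\text{for every oriented edge $e$.}
\end{equation}
\end{proposition}

\begin{proof}
Every vertex of $\G(S)$ is a label, so we need only show that
$\lambda(f(e))$ depends on $\lambda(e)$ alone. For $g=1$ this is immediate,
since the label of an edge is its initial vertex. For $g\geq2$, let $a$ be a
nonseparating class, and fix $p\in\Mod_S^*$ with $p(c)=a$. By
Lemma~\ref{lem:orbit}, any edge $e$ with label $a$ is $ph(e_0)$ for some
$h\in\Gamma$. Lemma~\ref{lem:key}, applied to $fp$, gives
$\lambda(f(e))=\lambda(fp(e_0))$, which does not depend on $e$.
\end{proof}

\begin{proposition}
\label{prop:hom}
The assignment $f\mapsto\tilde f$ is a homomorphism from $\Aut\HT(S)$ to
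$\Aut\G(S)$. Moreover, $f(u)=\{\tilde f(a):a\in u\}$ for every cut system $u$.
\end{proposition}

\begin{proof}
By \eqref{eq:def}, the assignment respects composition and the identity, so
each $\tilde f$ is a bijection. A dual pair has the form
$\lambda(u,u'),\lambda(u',u)$, and $\tilde f$ takes it to the dual pair
$\lambda(f(u),f(u')),\lambda(f(u'),f(u))$. The same is true of $f^{-1}$, so
$\tilde f\in\Aut\G(S)$.

Each $a\in u$ labels an edge starting at $u$. Hence $\tilde f(a)$ labels an
edge starting at $f(u)$, and so lies in $f(u)$. Since $\tilde f$ is injective
and both cut systems have $g$ elements, the last assertion follows.
\end{proof}

\section{The automorphism group of $\HT(S)$}
\label{sec:main}

We can now deduce the theorem of Irmak and Korkmaz and its corollary.

\begin{theorem}
\label{thm:main}
For every compact connected orientable surface $S$ of positive genus, the
homomorphism $\varphi:\Aut\HT(S)\to\Aut\G(S)$, $\varphi(f)=\tilde f$, is an
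isomorphism.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:hom}, $\tilde f$ determines $f$, so $\varphi$ is
injective. A mapping class $h$ satisfies $h(\lambda(e))=\lambda(h(e))$ for
every edge $e$. Therefore the composition
\[
\Mod_S^*\longrightarrow\Aut\HT(S)\overset{\varphi}{\longrightarrow}\Aut\G(S)
\]
is the natural homomorphism. It is onto by Theorem~\ref{thm:sc}, and hence so
is $\varphi$.
\end{proof}

\begin{corollary}
The natural homomorphism $\Mod_S^*\to\Aut\HT(S)$ is onto, and its kernel is the
center of $\Mod_S^*$. Thus $\Aut\HT(S)\cong\Mod_S^*/\mathbb{Z}_2$ when $(g,r)$
is $(1,0)$, $(1,1)$, $(1,2)$ or $(2,0)$, and $\Aut\HT(S)\cong\Mod_S^*$ in all
other cases.
\end{corollary}

\begin{proof}
Its composition with the isomorphism $\varphi$ is the homomorphism of
Theorem~\ref{thm:sc}.
\end{proof}

\noindent{\bf Remark.} As in~\cite{IK}, Theorem~\ref{thm:sc} enters only in this
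last section. The construction of $\varphi$ and its injectivity use nothing
beyond Theorem~\ref{thm:gen} and elementary surface topology.

\end{document}
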